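# Stable threshold plots imply generalized Pareto tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Pareto model for threshold excesses is commonly accepted when the maximum likelihood estimate of its shape is stable over a range of thresholds. We prove that this reasoning is valid for every shape $\xi>-1$ other than zero. If the plot stays within $\varepsilon$ of $\xi$ on a stretch of thresholds, then the quantile function on that stretch, apart from an end piece of fixed length, is generalized Pareto up to an error of order $\varepsilon$. The result holds for any distribution and any data set. We also show that consistency of the likelihood estimator along a single sequence is equivalent to the domain of attraction condition, the analogue of Mason's theorem for the Hill estimator. Both statements fail at $\xi=0$. A bounded modification of the likelihood equations gives a plot that needs no moments and has both properties for every real shape.

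**Keywords:** generalized Pareto distribution, threshold stability plot, maximum likelihood, domain of attraction, converse theorem, infinite mean.

## 1 Introduction

The generalized Pareto distribution (GPD) with shape $\xi\in\mathbb R$ and scale $\sigma>0$ has survival function
$$(1+\xi y/\sigma)_+^{-1/\xi},\qquad y\ge0,$$
read as $e^{-y/\sigma}$ for $\xi=0$. The excesses of a distribution $F$ over high thresholds are asymptotically of this form exactly when $F$ lies in the max-domain of attraction $\mathcal D(\xi)$ (Balkema and de Haan, 1974; Pickands, 1975).

A standard tool for checking the model and choosing the threshold is the *threshold stability plot* (Davison and Smith, 1990). One fits the GPD by maximum likelihood at many thresholds and looks for a stretch on which the fitted shape is constant. The available theory leads from the model to the plot: under domain of attraction conditions, the estimator is consistent and asymptotically normal (Smith, 1987; Drees et al., 2004; Zhou, 2009). Practice argues in the opposite direction, and to our knowledge this direction has not been proved. The recent review of Belzile and Davison (2026, Section 3.2) warns that such plots "provide no assurance that the model fits adequately".

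Converses are known for some explicit statistics. Mason (1982) showed that consistency of the Hill estimator for a positive limit forces a regularly varying tail; see also de Haan and Ferreira (2006, Theorem 3.2.4). Ghosh and Resnick (2011) obtained converses for the mean excess plot under extra assumptions, and Lo (2012) characterized the domains of attraction by a family of statistics. A constant residual coefficient of variation characterizes the GPD among laws with finite variance (Gupta and Kirmani, 2000; del Castillo et al., 2014). The likelihood plot poses a different problem. It is defined implicitly, it may have several branches, and it involves a scale that is re-estimated at every threshold.

Our starting point is the work of Klar (2023), who observed that moment conditions exclude many loss distributions of interest. He proposed to plot $\mathbb E[\,|X_1-X_2|/(X_1+X_2)\mid \min(X_1,X_2)\ge u\,]$, proved its convergence for a class of regularly varying tails, and suggested reading it as a stability plot. That plot addresses Pareto tails and is not location invariant. Both it and the likelihood plot raise the question of what a flat stretch proves.

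We answer this question for the likelihood plot and for a moment-free plot that covers the whole GPD family.

- A nearly flat stretch implies a nearly exact GPD fit, with an error linear in the deviation of the plot (Theorem 2). This gives a finite sample guarantee for a stretch chosen after looking at the data (Corollary 4).
- Consistency of the fitted shape is equivalent to $F\in\mathcal D(\xi)$ (Theorem 5).
- The likelihood plot has one exception. Its estimates can converge to zero for a distribution that lies in no domain of attraction (Example 6). The moment-free plot has no exception.

Section 2 defines the two plots and states the main result. Section 3 treats the plots computed from a sample, Section 4 describes the exceptional case, and Section 5 concludes. Proofs are collected in the appendices.

## 2 A characterization of the generalized Pareto distribution

Let $F$ be an arbitrary distribution function, and let $W$ be standard exponential. Put
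$$Q(s)=F^{\leftarrow}(1-e^{-s}),\qquad Y_s(v)=Q(s+v)-Q(s),\qquad Y_s=Y_s(W),$$
for $s>0$ and $v\ge0$. We call $s$ the *level*. For continuous $F$, the variable $Y_s$ is the excess over the threshold $Q(s)$. Further, let
$$q_\xi(v)=\frac{e^{\xi v}-1}{\xi},\qquad \Lambda_\xi(y)=\frac{\log(1+\xi y)}{\xi}.$$
Both functions are the identity for $\xi=0$, and $\Lambda_\xi(y)=\infty$ if $1+\xi y\le0$. The GPD is the law of $\sigma q_\xi(W)$. By de Haan and Ferreira (2006, Theorem 1.1.6), $F\in\mathcal D(\xi)$ if and only if there is a positive function $a$ with
$$Y_s(v)/a(s)\to q_\xi(v)\qquad(s\to\infty,\ v>0).\tag{1}$$

A pair $(\xi,\sigma)$ defines the residual $T=\Lambda_\xi(Y_s/\sigma)$, which is standard exponential if the model is correct. For $\xi>-1$, $\xi\neq0$, the likelihood equations can be written as
$$\mathbb E\,T=1,\qquad \mathbb E\,e^{-\xi T}=\frac1{1+\xi}.\tag{L}$$
We also consider the bounded equations
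$$\mathbb E\,e^{-T}=\frac12,\qquad \mathbb E\,e^{-2T}=\frac13.\tag{B}$$
They require the fitted probability integral transform to have the mean and variance of the uniform law. Matching one moment of this transform goes back at least to Finkelstein et al. (2006) and Zhang (2007).

A *plot* assigns to each level a solution $(\xi_s,\sigma_s)$ of one of these systems. If there are several solutions, any of them may be chosen. We call a shape *admissible* if it lies in $(-1,\infty)\setminus\{0\}$ for (L), and in $\mathbb R$ for (B). The second plot exists without any condition on the tail.

**Proposition 1.** *If $Y_s>0$ almost surely and $Y_s$ has no atom of mass $2/3$ or more, then (B) has a solution.*

The following theorem is our main result. A set $\mathcal S\subset I$ is called *$\varepsilon$-dense* in an interval $I$ if it meets every subinterval of length greater than $\varepsilon$.

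**Theorem 2.** *Fix one of the systems (L), (B) and a compact set $K$ of admissible shapes. There are positive constants $\varepsilon_0,L,C$, depending only on $K$, with the following property.*

*Let $F$ be any distribution function, let $\xi\in K$ and $0\le\varepsilon\le\varepsilon_0$, and let $\mathcal S$ be $\varepsilon$-dense in $[s_0,s_1]$, where $0<s_0<s_1\le\infty$. Suppose that at every $s\in\mathcal S$ the system has a solution with $|\xi_s-\xi|\le\varepsilon$. Then, for $s\in\mathcal S$ and $s+v\le s_1-L$,*
$$\left|\frac{Y_s(v)}{\sigma_s}-q_\xi(v)\right|\le C\varepsilon\quad(0\le v\le1),\qquad
\left|\log\frac{Y_s(v)}{\sigma_s\,q_\xi(v)}\right|\le C\varepsilon v\quad(v\ge1).\tag{2}$$

The theorem makes no smoothness assumption, and nothing is assumed about the plot outside $[s_0,s_1]$. For $\xi\ge0$, the GPD with shape $\xi+\varepsilon$ shows that the order $\varepsilon v$ cannot be improved. Taking $s_1=\infty$, and either $\varepsilon=0$ or $\varepsilon\to0$, gives the nontrivial parts of the next statement.

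**Corollary 3.** *Let $\xi$ be admissible.*

*a) The system has a solution with shape $\xi$ at every level $s\ge s_0$ if and only if $Y_{s_0}$ is generalized Pareto with shape $\xi$.*

*b) If it has solutions with $\xi_s\to\xi$ as $s\to\infty$, then $F\in\mathcal D(\xi)$.*

The proof of Theorem 2 compares the fits at two levels a small distance $h$ apart. By threshold stability, they can be viewed as two fits to the same upper tail, and two moment conditions determine such a fit. Their difference is therefore bounded by a multiple of $\varepsilon+h\omega$, where $\omega$ is the lack of fit between the two levels. On the other hand, each fit passes exactly through its own threshold, so their difference controls $\omega$. For small $h$ this gives $\omega=O(\varepsilon)$.

## 3 The plots computed from a sample

Let $X_{(1)}\le\dots\le X_{(n)}$ be the order statistics of a sample, and put $t_k=\log(n/k)$. For the empirical distribution $F_n$, the threshold at level $t_k$ is $X_{(n-k)}$, and $Y_{t_k}$ is uniform on the $k$ excesses over it. Thus (L) becomes the usual pair of likelihood equations. We write $(\hat\xi_k,\hat\sigma_k)$ for a solution of the empirical version of (L) or (B).

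### 3.1 Finite sample properties

Theorem 2 applies to $F_n$. Hence a flat stability plot forces an approximately straight generalized Pareto QQ plot on the corresponding range, however the data were generated. For independent data the conclusion passes to the true quantiles. For $0<p<1$, put
$$d_m=\sqrt{3\log(4m^2/p)/m}.$$

**Corollary 4.** *Let $X_1,\dots,X_n$ be iid from an arbitrary $F$, and let $K$ be as in Theorem 2. There are constants $\varepsilon_0,L,C$, depending only on $K$, such that the following holds with probability at least $1-p$, simultaneously for all $\xi\in K$, $\varepsilon\ge0$ and $2\le m<l<n$ with $\varepsilon+d_m\le\varepsilon_0$.*

*If $|\hat\xi_k-\xi|\le\varepsilon$ for all $m\le k\le l$, then*
$$\left|\log\frac{Q(t_l+v)-X_{(n-l)}}{\hat\sigma_l\,q_\xi(v)}\right|\le C(\varepsilon+d_m)\,v,\qquad 2\le v\le\log(l/m)-L.$$

Since the statement is simultaneous, the stretch, its height and the tolerance may all be read off the plot.

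### 3.2 Large sample properties

A sequence $k_n$ is *intermediate* if $k_n\to\infty$ and $k_n/n\to0$. We say that a system is *consistent for $\xi$ along $k_n$* if, for every $\varepsilon>0$, the probability that it has a solution with $|\hat\xi_{k_n}-\xi|\le\varepsilon$ tends to one.

**Theorem 5.** *Let $X_1,X_2,\dots$ be iid from an arbitrary $F$. Fix one of the systems (L), (B), and let $\xi$ be admissible. The following are equivalent.*

*a) $F\in\mathcal D(\xi)$.*

*b) The system is consistent for $\xi$ along every intermediate sequence.*

*c) The system is consistent for $\xi$ along some intermediate sequence with $k_{n+1}/k_n\to1$.*

*Under a), a solution of (B) with smallest $|\hat\xi_{k_n}|$ converges to $\xi$ in probability.*

The main assertion is that c) implies a). For (L), consistency under the first order condition is due to Zhou (2009); we include a short proof of the version in b). For (B), the theorem shows that one location and scale invariant statistic, defined without moment restrictions, characterizes all domains of attraction.

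## 4 The Gumbel exception

The exclusion of $\xi=0$ from the likelihood statements is necessary.

**Example 6.** Let $F$ have hazard rate $2^{\lfloor x\rfloor}$ for $x\ge0$. Then $Q$ is concave and piecewise linear, with slope $2^{-j}$ on $[2^j-1,2^{j+1}-1]$. The ratio
$$\frac{Q(s+2)-Q(s+1)}{Q(s+1)-Q(s)}$$
has both $1$ and $1/2$ as limit points. By (1), $F$ lies in no domain of attraction.

Nevertheless, along every intermediate sequence, the GPD likelihood of the $k_n$ excesses has a global maximum over the shapes in $[-1,\infty)$ with probability tending to one. The maximum is attained at a stationary point, and the maximizing shape tends to $0$ in probability. This is proved in Appendix E.

The excesses in this example are less dispersed than exponential ones, which rules out positive shapes. Negative shapes are ruled out by the largest observation alone, because it must lie in the fitted support. The estimate is thus held at zero whether or not the model fits. By Theorem 5, the bounded equations are not consistent for any shape in this example.

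## 5 Concluding remarks

For nonzero shapes above $-1$, stability of the likelihood estimate is in itself evidence of fit. A likelihood plot that is stable at zero should be supplemented by another check, for instance the plot based on (B).

Two limitations remain. First, the guarantee does not cover the last $L$ units of the stretch or anything beyond it, so diagnostics for the very largest observations keep their role. Second, our constants come from a compactness argument. Explicit values would turn Corollary 4 into a numerical confidence band.

## Appendix A. Proof of Proposition 1

Write $Y=Y_s$ and $V=\exp(-\Lambda_\gamma(Y/\sigma))$. As a function of $\sigma$, the mean $\mathbb EV$ increases continuously from $0$ to $1$, and strictly so where it is positive. Hence $\mathbb EV=1/2$ defines a continuous function $\sigma(\gamma)$, which we substitute.

For $\gamma>0$, $V$ is a $(1/\gamma)$-Lipschitz function of $\log Y$. Its variance therefore tends to $0$ as $\gamma\to\infty$, and $\mathbb EV^2\to1/4$.

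As $\gamma\to-\infty$, the event $\eta<V<1-\eta$ confines $\log Y$ to an interval whose length tends to $0$, for each fixed $\eta>0$. If $\pi$ is the largest mass of an atom of $Y$, then $\limsup\mathbb EV(1-V)\le\pi/4$. Thus $\liminf\mathbb EV^2\ge1/2-\pi/4>1/3$. The intermediate value theorem gives a solution. ∎

## Appendix B. Proof of Theorem 2

Constants $c,C>0$ may change from line to line. We write $q=q_\xi$ and $\Lambda=\Lambda_\xi$.

### B.1 Reduction to a fixed shape

Let $\rho_r(t)=\int_0^te^{-rx}dx$. Both systems have the form $\mathbb E\rho_r(T)=1/(1+r)$ for two exponents $r_1<r_2$, namely $\{0,\xi\}$ for (L) and $\{1,2\}$ for (B). Given scales $a_s>0$, put
$$y_s(v)=Y_s(v)/a_s,\qquad T_s(v)=\Lambda(y_s(v)),\qquad \Delta_r(s)=\mathbb E\rho_r(T_s)-\frac1{1+r}.$$
An omitted argument $v$ means $v=W$. We claim that some $a_s=\sigma_s(1+O(\varepsilon))$ gives $\Delta_r(s)=O(\varepsilon)$ for both exponents.

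For (L), and for (B) with $|\xi|\ge1/4$, take $a_s=\sigma_s\xi/\xi_s$. Then $T_s$ is $\xi_s/\xi$ times the original residual. For (L) this yields $\mathbb ET_s=\xi_s/\xi$ and $\mathbb Ee^{-\xi T_s}=1/(1+\xi_s)$. For (B), use that $te^{-t}$ is bounded.

For (B) with $|\xi|<1/4$, take $a_s=\sigma_s$. If $|\gamma|\le1/2$ and $t=\Lambda_\gamma(y)<\infty$, then
$$|\partial_\gamma\Lambda_\gamma(y)|=\int_0^txe^{\gamma(x-t)}dx\le t^2e^{t/2}.$$
So $\rho_r(\Lambda_\gamma(y))$ is Lipschitz in $\gamma$, uniformly in $y$, for $r=1,2$.

After enlarging $\varepsilon$ by a constant factor, it suffices to prove (2), with $a_s$ in place of $\sigma_s$, under the hypothesis
$$|\Delta_{r_1}(s)|\le\varepsilon,\qquad|\Delta_{r_2}(s)|\le\varepsilon\qquad(s\in\mathcal S).\tag{3}$$

### B.2 The residuals are not degenerate

**Lemma 7.** *There are $\eta\in(0,1)$ and $M,L\ge1$, depending only on $K$, such that (3) with small enough $\varepsilon$ implies, for all $s\in\mathcal S$ with $s\le s_1-L$,*
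$$P\big(T_s\le M,\ |y_s-z|\ge\eta\big)\ge\eta\qquad\text{for all }z\in\mathbb R.\tag{4}$$

*Proof.* Choose $\ell\ge1$ such that, in case (L), $e^{-\ell}<1-\log(1+\xi)/\xi$ for all positive $\xi\in K$. Put $L=\ell+1$.

Suppose the assertion is false. Then there is a sequence of distributions, shapes and levels with $\varepsilon\to0$, along which the shape converges in $K$ and $T_s$ converges in law on $[0,\infty]$ to a limit with at most one finite support point. All limits below are taken along this sequence, and $s'=s+h$ denotes a point of $\mathcal S$.

*System (B).* The limit of $e^{-T_s}$ takes only one nonzero value and has moments $1/2$ and $1/3$. So it equals $2/3$ with probability $3/4$, and $0$ otherwise. By monotonicity, $T_s(v)\to\log(3/2)$ for $0<v<\log4$, and $T_s(v)\to\infty$ for $v>\log4$.

Take $h\to0.1$. Then $Y_{s'}(v)/a_s\to0$ for $v<\log4-0.1$, while this ratio stays away from $0$ for $v>\log4-0.1$. The first range has probability $\pi=1-e^{0.1}/4$, which lies in $(1/2,3/4)$. Since $\mathbb Ee^{-T_{s'}}\to1/2<\pi$, we must have $a_{s'}/a_s\to0$. Hence $e^{-T_{s'}}\to0$ on the second range. The Cauchy–Schwarz inequality now gives $(1/2)^2\le\pi/3$, a contradiction.

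*System (L), $\xi>0$.* The variables $T_s$ are tight, so they converge in probability to a constant $t$. The bounded equation gives $t=\log(1+\xi)/\xi$. Take $h\to\ell$. Then $Y_{s'}/a_s\to0$ in probability. As $\mathbb Ee^{-\xi T_{s'}}\to1/(1+\xi)<1$, it follows that $a_{s'}\le a_s$ eventually. Subadditivity of $\Lambda$ then gives $T_s(h+v)\le T_s(h)+T_{s'}(v)$, whence
$$\mathbb ET_s\le T_s(h)+e^{-h}\,\mathbb ET_{s'}\to t+e^{-\ell}<1.$$
This contradicts $\mathbb ET_s\to1$.

*System (L), $\xi<0$.* Since $\mathbb Ee^{|\xi|T_s}$ is bounded, the $T_s$ are uniformly integrable, and so $T_s\to1$ in probability. Because $e^{|\xi|}\ne1/(1+\xi)$, the essential supremum of $T_s$ tends to infinity. With $x^*=Q(\infty)$, this means $(x^*-Q(s))/a_s\to1/|\xi|$.

Take $h\to1/2$. As $T_{s'}$ is finite,
$$\frac{a_{s'}}{a_s}\ge|\xi|\,\frac{x^*-Q(s')}{a_s}\to1-|\xi|q(1)=e^{\xi}>0.$$
Since $Y_{s'}/a_s\to0$ in probability, so does $T_{s'}$. Uniform integrability yields $\mathbb ET_{s'}\to0$, again a contradiction. ∎

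### B.3 Comparison of neighbouring fits

**Lemma 8.** *Given $K,\eta,M$, there are $\delta\in(0,1/4]$ and $C$ such that the following holds for small enough $\varepsilon$. Let $s\in\mathcal S$ satisfy (4) and $s+2\delta\le s_1$, and let (3) hold on $\mathcal S\cap[s,s+2\delta]$. If $s+h_0\in\mathcal S$ and $\delta\le h_0\le2\delta$, then*
$$\sup_{0\le v\le h_0}|y_s(v)-q(v)|\le C\varepsilon,\qquad\left|\log\frac{a_{s+h_0}}{a_s}-\xi h_0\right|\le C\varepsilon.\tag{5}$$

*Proof.* We require $2\delta\le\eta/2$; the constants in Steps 1–3 do not otherwise depend on $\delta$. By (4) and monotonicity, $T_s(v)\le M$ for $v<\eta$. Thus
$$\omega=\sup_{0\le v\le h_0}|T_s(v)-v|\le M.$$
Fix $s'=s+h\in\mathcal S$ with $0<h\le h_0$. Define
$$\beta=e^{\xi h}a_s/a_{s'},\qquad\alpha=q(h)-\beta y_s(h),\qquad\phi(y)=\alpha+\beta y,\qquad d=|\alpha|+|\beta-1|.$$
The identity $\Lambda(q(h)+e^{\xi h}y)=h+\Lambda(y)$ shows that
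$$h+T_{s'}(v-h)=\Lambda\big(\phi(y_s(v))\big)\qquad(v\ge h).$$

*Step 1: the two fits have nearly the same moments.* Put
$$D_r=\int_h^\infty\big[\rho_r(h+T_{s'}(v-h))-\rho_r(T_s(v))\big]e^{-v}dv.$$
Since $\rho_r(h+t)=\rho_r(h)+e^{-rh}\rho_r(t)$ and $\mathbb E\rho_r(W)=1/(1+r)$, we have
$$D_r=e^{-(1+r)h}\Delta_r(s')-\Delta_r(s)+\int_0^h\big[\rho_r(T_s(v))-\rho_r(v)\big]e^{-v}dv.\tag{6}$$
Hence $|D_r|\le C(\varepsilon+\delta\omega)$ for both exponents.

*Step 2: a combination of the $D_r$ has an integrand of one sign.* This is the classical single crossing argument (Karlin and Novikoff, 1963). Let $J=[0,q(\infty))$ and $g_r(z)=e^{-(r+\xi)\Lambda(z)}$, the derivative of $\rho_r\circ\Lambda$ on $J$. Let $\mu(z)$ be the probability that $W>h$ and $z$ lies strictly between $y_s(W)$ and $\phi(y_s(W))$.

As $\phi$ is increasing, $\phi(z)-z$ has the sign of $\phi(y)-y$ whenever $z$ lies between $y$ and $\phi(y)$. Fubini's theorem gives
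$$D_r=\int_Jg_r(z)\,\operatorname{sgn}(\phi(z)-z)\,\mu(z)\,dz.$$
If $\beta\neq1$, let $z^*=\alpha/(1-\beta)$ be the fixed point of $\phi$. Put $\lambda=e^{-(r_2-r_1)\Lambda(z^*)}$ if $z^*$ exists and lies in the interior of $J$, and $\lambda=0$ otherwise. With $\chi(z)=|\lambda-e^{-(r_2-r_1)\Lambda(z)}|$, we obtain in both cases
$$\int_Jg_{r_1}\chi\,\mu\,dz=|\lambda D_{r_1}-D_{r_2}|,\qquad0\le\lambda<1.\tag{7}$$

*Step 3: the left side of (7) is at least $c\min(1,d)$.* Suppose first that $\beta\ne1$. By (4), with probability at least $\eta/2$ we have $W>h$, and $y=y_s(W)$ satisfies $0\le y\le q(M)$ and $|y-z^*|\ge\eta$. For such $y$,
$$|\phi(y)-y|=|\beta-1|\,|y-z^*|\ge c\,|\beta-1|(1+|z^*|)=cd.$$
Consider the part of the interval between $y$ and $\phi(y)$ that lies within distance $\min\{\eta/2,\,q(M+1)-q(M)\}$ of $y$. It has length at least $c\min(1,d)$. It is contained in $[0,q(M+1)]$, and its distance from $z^*$ is at least $\eta/2$. So $g_{r_1}\chi\ge c$ on it, and the bound follows by integrating over $W$. If $\beta=1$, then $|\phi(y)-y|=d$ and $\lambda=0$, and the same argument applies.

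*Step 4: absorption.* Steps 1–3 give $\min(1,d)\le C(\varepsilon+\delta\omega)$. For small $\varepsilon$ and $\delta$, the right side is below $1/2$, so $d\le C(\varepsilon+\delta\omega)$. Since $y_s(h)=(q(h)-\alpha)/\beta$, we get
$$|T_s(h)-h|\le C(\varepsilon+\delta\omega).$$
This holds for all $h\in[0,h_0]$ with $s+h\in\mathcal S$. As $T_s$ is monotone and $\mathcal S$ is $\varepsilon$-dense, it follows that $\omega\le C(\varepsilon+\delta\omega)$. Fix $\delta$ with $C\delta\le1/2$. Then $\omega\le C\varepsilon$ and $d\le C\varepsilon$, which proves (5). ∎

The following variant is needed in Appendix D.

**Remark 9.** Consider (L) with $\xi<0$, so that $r_1=\xi$ and $r_2=0$. Let $b_s=Q(s)+a_s/|\xi|$ be the fitted endpoint. At any $s'>s$ with $b_{s'}\le b_s$, the hypothesis $|\Delta_\xi(s')|\le\varepsilon$ in Lemma 8 can be weakened to $\Delta_\xi(s')\le\varepsilon$.

Indeed, if $\lambda=0$, then $D_{r_1}$ does not enter (7). Suppose that $\lambda>0$. The map $\phi$ sends $(b_{s'}-Q(s))/a_s\le1/|\xi|$ to $1/|\xi|$. Hence $\phi(z)-z$ changes sign from negative to positive, and the left side of (7) equals $\lambda D_{r_1}-D_{r_2}$. Only an upper bound for $D_{r_1}$ is needed, and (6) provides it.

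### B.4 Completion of the proof

Let $s\in\mathcal S$ and $s+v\le s_1-L$. Starting from $u_0=s$, choose $u_{i+1}\in\mathcal S\cap[u_i+\delta,u_i+2\delta]$ until $u_j\le s+v<u_{j+1}$. Then $j\le v/\delta$. By Lemma 7, (5) holds at $u_0,\dots,u_j$.

If $j=0$, then (5) is the assertion. If $j\ge1$, cut $[s,s+v]$ at $u_1,\dots,u_{j-1}$. Each piece has a length $h\in[\delta,4\delta]$. By (5), the increment of $Q$ over the piece starting at $u_i$ is
$$a_{u_i}\,q(h)\,e^{O(\varepsilon)}=a_s\,e^{\xi(u_i-s)}q(h)\,e^{O(\varepsilon j)}.$$
The terms $e^{\xi(u_i-s)}q(h)$ are positive and add up to $q(v)$. Thus $y_s(v)=q(v)e^{O(\varepsilon v)}$, which implies both bounds in (2). ∎

## Appendix C. Proof of Corollary 4

Write $X_i=Q(W_i)$ with iid standard exponential $W_i$. Chernoff's bounds for the binomial distribution give, for $0<x\le1$,
$$P(|W_{(n-k)}-t_k|>x)\le e^{-k(x-1+e^{-x})}+e^{-k(e^x-1-x)}\le2e^{-kx^2/3}.$$
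By a union bound, with probability at least $1-p$ we have $|W_{(n-k)}-t_k|\le d_k$ for all $k<n$ with $d_k\le1$. We work on this event, noting that $d_k$ decreases for $k\ge2$.

The levels $t_k$, $m\le k\le l$, are $d_m$-dense in $[t_l,t_m]$. So Theorem 2 applies to $F_n$ with tolerance $\varepsilon+d_m$. We take $\varepsilon_0\le1/4$ and increase $L$ by one. For $v$ in the stated range, choose $k',k''$ with
$$t_{k'}-t_l\in[v-2d_m,\,v-d_m],\qquad t_{k''}-t_l\in[v+d_m,\,v+2d_m].$$
Then $X_{(n-k')}\le Q(t_l+v)\le X_{(n-k'')}$. Apply (2) to both order statistics, and use that $(\log q_\xi)'$ is bounded on $[1,\infty)$, uniformly in $\xi\in K$. ∎

## Appendix D. Proof of Theorem 5

Write $k=k_n$ and $S=W_{(n-k)}$, and let $\nu$ be the empirical law of $e_i=W_{(n-k+i)}-S$, $1\le i\le k$. The excesses are $Y_S(e_i)$, and the $e_i$ are distributed as an ordered standard exponential sample. Let $\|\cdot\|$ be the Kolmogorov distance and $\nu^*$ the law of $W$. For an intermediate sequence, in probability,
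$$S-t_k\to0,\qquad\|\nu-\nu^*\|\to0,\qquad\int v\,d\nu(v)\to1.\tag{8}$$
We use two consequences. The $\nu$- and $\nu^*$-integrals of a monotone function differ by at most its oscillation times $\|\nu-\nu^*\|$. Also, functions bounded by $C(1+v)$ are asymptotically uniformly integrable under $\nu$.

It is clear that b) implies c).

### D.1 Proof that a) implies b)

Passing to subsequences, we may assume that (8) holds almost surely. By (1), the empirical law of the excesses divided by $a(S)$ converges to that of $q_\xi(W)$.

For a trial shape $\gamma$, determine the scale from the first equation of the system. With probability tending to one, this scale exists, is unique, and is continuous in $\gamma$; for (L) we take $\gamma$ of the same sign as $\xi$. Let $H_n(\gamma)$ be the error in the second equation, written in terms of $\rho_r$. It suffices to show that $H_n$ eventually has opposite signs at $\xi-\varepsilon$ and $\xi+\varepsilon$.

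Consider first the limit law. Let $\gamma\ne\xi$, suppose that $T=\Lambda_\gamma(q_\xi(W)/\sigma)$ satisfies the first equation for the shape $\gamma$, and let $\Delta_r=\mathbb E[\rho_r(T)-\rho_r(W)]$. The ratio $q_\gamma/q_\xi$ is strictly monotone. Hence $T-W$, as a function of $W$, changes sign exactly once, at some $t^*$. The change is from positive to negative if $\gamma>\xi$, and the reverse if $\gamma<\xi$. With $\lambda=e^{-(r_2-r_1)t^*}$, it follows that
$$\Delta_{r_2}-\lambda\Delta_{r_1}=\mathbb E\int_W^T\big(e^{-r_2x}-\lambda e^{-r_1x}\big)dx\quad\text{has the sign of }\gamma-\xi.\tag{9}$$

For (B), the integrands are bounded and monotone, so $H_n$ converges locally uniformly to a continuous function. By (9), this function has the sign of $\gamma-\xi$. This proves b) and the last assertion of the theorem.

For (L) with $\xi>0$, Potter's bounds give $\log(1+Y_s(v)/a(s))\le C(1+v)$ for large $s$. So the empirical means converge, and (9) applies again.

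For (L) with $\xi<0$, the endpoint $x^*=Q(\infty)$ is finite. The empirical law of $z_i=Y_S(e_i)/(x^*-Q(S))\in[0,1]$ converges to that of $1-e^{\xi W}$. Put $Z_i=1-z_i/\theta$, where $\theta>\max z_i$ is the rescaled fitted endpoint. The first equation reads $-k^{-1}\sum\log Z_i=|\gamma|$.

If $\xi<\gamma<0$, then $\theta$ converges to a limit greater than $1$. All integrands are then bounded, and (9) shows that $H_n(\gamma)<0$ eventually.

If $-1<\gamma<\xi$, we use $\liminf\theta\ge1$. For each fixed $N$, it gives $\limsup k^{-1}\sum\min(-\log Z_i,N)\le|\xi|$. Since $1/Z\ge e^N(-\log Z-N)_+$, we obtain
$$\liminf k^{-1}\sum Z_i^{-1}\ge e^N(|\gamma|-|\xi|).$$
As $N$ is arbitrary, $H_n(\gamma)\to+\infty$. This completes the proof of b).

### D.2 Proof that c) implies a)

Choose $\varepsilon_n\to0$ slowly. For each large $n$, select one outcome for which $|\hat\xi_k-\xi|$ and the three errors in (8) are at most $\varepsilon_n$. The selected values of $S$ form an unbounded set $\mathcal S$. Its gaps tend to zero, because $\log(n/k_n)$ has increments tending to zero.

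Each $s\in\mathcal S$ carries a discrete law $\nu_s$. The reduction in B.1 is valid for any law of $W$, so there are scales $a_s$ with
$$\int\rho_r(T_s)\,d\nu_s\to\frac1{1+r}\qquad(r=r_1,r_2).\tag{10}$$
Here and below, $s\to\infty$ in $\mathcal S$.

If we can deduce $\Delta_r(s)\to0$ for both exponents, then Appendix B gives $y_s\to q$ locally uniformly along $\mathcal S$. Monotonicity extends this to all levels, which is (1). For (B) the deduction is immediate, since the integrands are bounded and monotone.

**System (L) with $\xi>0$.** For the same reason, $\Delta_\xi(s)\to0$. From $\mathbb E(1-e^{-\xi T_s})\le\xi T_s(v_0)+e^{-v_0}$ we get $Y_s(v_0)\ge ca_s$ for a fixed large $v_0$. Markov's inequality in (10) gives $Y_s(v_0+2)\le Ca_s$. Hence, for $s'\in\mathcal S\cap[s,s+2]$,
$$ca_{s'}\le Y_{s'}(v_0)\le Y_s(v_0+2)\le Ca_s.$$
Iteration yields $T_s(v)\le C(1+v)$ for all $v$. Uniform integrability now gives $\Delta_0(s)\to0$.

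**System (L) with $\xi<0$.** Here the largest observations may dominate the second equation, so a longer argument is needed. Let $b_s$ be as in Remark 9, let $x^*=Q(\infty)$, and put
$$Z_s(v)=1-|\xi|\,y_s(v)=\frac{b_s-Q(s+v)}{b_s-Q(s)}.$$
On the support of $\nu_s$ we have $Z_s>0$, and $\int Z_s^{-1}d\nu_s$ is bounded. The largest support point $e_s$ tends to infinity.

*Step 1: $x^*\le b_s+o(a_s)$.* The $T_s$ are uniformly integrable under $\nu_s$, with means tending to $1$. So $Y_s(v_0)\ge ca_s$ for some fixed $v_0$. Put $u_0=s$, choose $u_{j+1}\in\mathcal S\cap[u_j+v_0,u_j+v_0+1]$, and let $A_j=a_{u_j}$. For fixed $N$, large $s$ and all $j$,
$$c\,(A_j+\dots+A_{j+N-1})\le Q(u_{j+N})-Q(u_j)\le A_j/|\xi|.$$
Fix $N>2/(c|\xi|)$. Then each $A_j$ is followed, within $N$ steps, by a term that is at most $A_j/2$, and the terms in between are at most $CA_j$. Thus $A_j$ decays geometrically, and $x^*-Q(s+v)\le Ca_se^{-cv}$. Taking $v=e_s$ proves the claim.

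*Step 2: passage to $\nu^*$.* Replace $a_s$ by $(1+\kappa_s)a_s$, where $\kappa_s\to0$ slowly. This replaces $Z_s$ by $Z_s'=(Z_s+\kappa_s)/(1+\kappa_s)$. By Step 1, we can arrange that $Z_s'\ge\kappa_s/4$ everywhere and $\|\nu_s-\nu^*\|=o(\kappa_s)$. The $\nu_s$- and $\nu^*$-integrals of $\log Z_s'$ and of $1/Z_s'$ then differ by $o(1)$. On the support of $\nu_s$,
$$0\le\log Z_s'-\log Z_s\le\frac{\kappa_s}{Z_s},\qquad0\le\frac1{Z_s}-\frac1{Z_s'}\le\frac{\kappa_s}{Z_sZ_s'}.$$
From now on all notation refers to the new scales. Put
$$R_s=\inf_vZ_s(v)=\frac{b_s-x^*}{b_s-Q(s)}\in(0,1].$$
We have shown that $\Delta_0(s)\to0$ and $\limsup\Delta_\xi(s)\le0$. Moreover, $\Delta_\xi(s)\to0$ along $\{s:R_s\ge\zeta\}$, for each $\zeta>0$.

*Step 3: $R_s\to0$.* Suppose that $R_s\ge\zeta>0$ for arbitrarily large $s$. At such levels $T_s$ is uniformly bounded, and both equations hold in the limit. No constant satisfies both equations. Hence (4) holds at all sufficiently large such levels, with $\eta$ and $M$ depending only on $\zeta$ and $\xi$.

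For $s'>s$ in $\mathcal S$, either $b_{s'}\le b_s$, or else $R_{s'}\ge R_s\ge\zeta$. So Lemma 8 applies with Remark 9, and with $\varepsilon=o(1)$. For $s'=s+h_0$ it gives $a_{s'}/a_s=e^{\xi h_0}+o(1)$ and $b_{s'}-b_s=o(a_s)$. Therefore
$$R_{s'}=e^{|\xi|h_0}R_s+o(1)\ge(1+c)R_s.$$
Iterating contradicts $R\le1$.

*Step 4: conclusion.* Put $\Phi(s)=-|\xi|^{-1}\log(x^*-Q(s))$, which is finite by Step 3. Then
$$\Phi(s+v)-\Phi(s)=-\frac1{|\xi|}\log\frac{Z_s(v)-R_s}{1-R_s}\ \ge\ T_s(v).$$
By Markov's inequality, $T_s(v)$ stays bounded for each fixed $v$. Since $R_s\to0$, the two sides of this inequality differ by $o(1)$, locally uniformly in $v$. Iteration gives $\Phi(s+v)-\Phi(s)\le C(1+v)$ for all large real $s$.

Let $\Psi(s)=\mathbb E\Phi(s+W)$. Dominated convergence and $\Delta_0(s)\to0$ yield $\Psi(s)-\Phi(s)\to1$ along $\mathcal S$. Now $\Psi'=\Psi-\Phi$ almost everywhere, so $\Psi$ is eventually Lipschitz. As $\Phi$ is monotone, $\Psi-\Phi\to1$ through all real levels.

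It follows that $\Psi(s+v)-\Psi(s)\to v$, and hence $\Phi(s+v)-\Phi(s)\to v$. This is (1) with $a(s)=|\xi|(x^*-Q(s))$. ∎

## Appendix E. Proof of the assertions in Example 6

We use the notation of Appendix D. Write $Y_i=Y_S(e_i)$, with mean $\bar Y$ and maximum $Y_{\max}$. Let $\ell(\gamma,\sigma)$ be the mean log-likelihood, and put
$$\ell_0=\max_\sigma\ell(0,\sigma)=-\log\bar Y-1.$$
Fix $0<\varepsilon<1/2$.

*Shapes in $[-1,-\varepsilon]$.* If $a$ is the right derivative of $Q$ at $S$, then $a\min(v,S)/2\le Y_S(v)\le av$. Hence $Y_{\max}/\bar Y\to\infty$ in probability. For these shapes the density is at most $1/\sigma$, and a positive likelihood requires $\sigma\ge\varepsilon Y_{\max}$. Thus
$$\ell-\ell_0\le1+\log\frac{\bar Y}{\varepsilon Y_{\max}}\to-\infty.$$

*Shapes in $[\varepsilon,\infty)$.* The function $Y_S(v)$ increases, while $Y_S(v)/v$ decreases. So the vector $(Y_i/\bar Y)$ is majorized by $(e_i/\bar e)$ (Marshall et al., 1967). For $\gamma>0$ the log-density is convex in $y$. Therefore the scale invariant quantity $\sup_{\gamma\ge\varepsilon,\,\sigma>0}\ell-\ell_0$ is at most its value for the exponential sample $(e_i)$.

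For that sample it converges to a negative constant, by the usual argument of Wald (1949). Indeed, the log-density is bounded above by each of
$$-\log(\gamma y),\qquad-\log\sigma,\qquad\gamma^{-1}\log\sigma-(1+1/\gamma)\log(\gamma y).$$
These bounds confine the supremum to a compact set of parameters. On that set the uniform law of large numbers applies, and the Kullback–Leibler divergence from the exponential law is bounded away from zero.

Thus, with probability tending to one, all shapes with $|\gamma|\ge\varepsilon$ give values below $\ell_0$. For $|\gamma|\le\varepsilon$, the likelihood tends to zero as $\sigma\to0$, as $\sigma\to\infty$, and at the boundary imposed by the support. The global maximum is therefore attained at an interior point with $|\gamma|<\varepsilon$. ∎

## References

Balkema, A. A. and de Haan, L. (1974). Residual life time at great age. *Ann. Probab.* 2, 792–804.

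Belzile, L. R. and Davison, A. C. (2026). Choosing the threshold in extreme value analysis. arXiv:2606.28540.

Davison, A. C. and Smith, R. L. (1990). Models for exceedances over high thresholds. *J. R. Stat. Soc. B* 52, 393–442.

de Haan, L. and Ferreira, A. (2006). *Extreme Value Theory: An Introduction.* Springer.

del Castillo, J., Daoudi, J. and Lockhart, R. (2014). Methods to distinguish between polynomial and exponential tails. *Scand. J. Stat.* 41, 382–393.

Drees, H., Ferreira, A. and de Haan, L. (2004). On maximum likelihood estimation of the extreme value index. *Ann. Appl. Probab.* 14, 1179–1201.

Finkelstein, M., Tucker, H. G. and Veeh, J. A. (2006). Pareto tail index estimation revisited. *N. Am. Actuar. J.* 10, 1–10.

Ghosh, S. and Resnick, S. I. (2011). When does the mean excess plot look linear? *Stoch. Models* 27, 705–722.

Gupta, R. C. and Kirmani, S. N. U. A. (2000). Residual coefficient of variation and some characterization results. *J. Statist. Plann. Inference* 91, 23–31.

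Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities. *Pacific J. Math.* 13, 1251–1279.

Klar, B. (2023). A Pareto tail plot without moment restrictions. arXiv:2310.01076.

Lo, G. S. (2012). How many statistics are needed to characterize the univariate extremes. arXiv:1201.5962.

Marshall, A. W., Olkin, I. and Proschan, F. (1967). Monotonicity of ratios of means and other applications of majorization. In *Inequalities* (O. Shisha, ed.), 177–190. Academic Press.

Mason, D. M. (1982). Laws of large numbers for sums of extreme values. *Ann. Probab.* 10, 754–764.

Pickands, J. (1975). Statistical inference using extreme order statistics. *Ann. Statist.* 3, 119–131.

Smith, R. L. (1987). Estimating tails of probability distributions. *Ann. Statist.* 15, 1174–1207.

Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. *Ann. Math. Statist.* 20, 595–601.

Zhang, J. (2007). Likelihood moment estimation for the generalized Pareto distribution. *Aust. N. Z. J. Stat.* 49, 69–77.

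Zhou, C. (2009). Existence and consistency of the maximum likelihood estimator for the extreme value index. *J. Multivariate Anal.* 100, 794–815.
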